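# Minimax Estimation of the Entropy Rate of Stationary Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the entropy rate of a source with memory can be estimated from one sample path of length $n$. For Markov sources of order $D$ on $S$ symbols with mixing time at most $\tau$, where $C_0D\le\tau\le n^{1/8}$, the minimax mean squared error is
$$\Big(\frac{S^{D+1}}{n\ln n}\Big)^2+\frac{\tau(\ln S)^2}{n}$$
up to universal constants. In particular, a binary source of order $D$ requires $n\gg 2^D/D$ symbols. This answers a question of Jiao, Venkat, Han and Weissman. For exponentially mixing processes of infinite memory whose conditional entropies converge at rate $a^k$, the minimax error is $(n\ln n)^{-2\gamma}+n^{-1}$, with $\gamma=\ln(1/a)/\ln(S/a)$, under a compatibility condition on the two rates.

The estimator extrapolates the empirical conditional entropy from $n$ to $n\ln n$ symbols. It rests on a new fact: for every stationary process, the bias of the empirical conditional entropy is completely monotone in the number of independent blocks. The lower bounds rest on a hierarchical form of moment matching, which hides entropy in linearly many overlapping contexts while preserving the Markov property.

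## I. Introduction and main results

Let $(X_t)$ be a stationary process on $\mathcal A=\{0,\dots,S-1\}$, and put
$$h_k=H(X_0\mid X_{-k}^{-1}),\qquad h=\lim_{k\to\infty}h_k .$$
The entropy rate $h$ is the limit of lossless compression of the source. We wish to estimate it from $X_1,\dots,X_n$.

For independent symbols the problem is solved. Consistency requires $n\gg S/\ln S$ [3], and the minimax mean squared error is of order $S^2/(n\ln n)^2+(\ln S)^2/n$ [1], [2]. Jiao, Venkat, Han and Weissman [1, Sec. V-E] also applied their estimator to sources with memory, and left the finite-sample theory open. They observed that overlapping words are dependent and obey the asymptotic equipartition property, and asked whether a source of order $D$ might therefore need fewer than $S^D/\ln(S^D)$ symbols. Later work [4] treated reversible chains of first order on large alphabets. To our knowledge, the case of long memory has remained open even for a binary alphabet.

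We settle it, and we extend the answer to processes that are not Markov of any order.

*Notation.* Throughout, $M=S^{D+1}$. We write $\pi(w)$ for the probability of a word $w$, and $p(y|x)=\pi(xy)/\pi(x)$ for a *context* $x\in\mathcal A^D$. The $\beta$-mixing coefficient between $X_{-\infty}^0$ and $X_t^\infty$ is $\beta(t)$. The binary entropy function is $H_2$. Constants in $\lesssim$ and $\asymp$ are universal, except in statements about the class of Theorem 2, where they may depend on its parameters.

### A. Our estimator

Cut the path into well separated blocks, and compute the empirical conditional entropy of order $D$ from $k$ of them. Do this for about $\ln n$ equally spaced values of $k$. Then combine the results with fixed weights derived from a Chebyshev polynomial. The weights depend only on $n$. The estimator runs in polynomial time and does not need the mixing time.

### B. Main results

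For a class $\mathcal P$ of processes, let
$$R(\mathcal P,n)=\inf_{\hat h}\sup_{P\in\mathcal P}\mathbb E_P(\hat h-h)^2 .$$
Let $\mathcal M(S,D,\tau)$ be the class of stationary Markov sources of order $D$ with mixing time at most $\tau$. This means that, from any two contexts of positive probability, the laws of the context $\tau$ steps later are within $1/4$ in total variation. Reversibility is not assumed, and transition probabilities may vanish.

**Theorem 1.** There is a universal constant $C_0$ such that the following holds. Let $S\ge2$, $D\ge1$, $(S,D)\ne(2,1)$, $n\ge M/\ln M$ and $C_0D\le\tau\le n^{1/8}$. Then
$$R(\mathcal M(S,D,\tau),n)\asymp\frac{S^{2(D+1)}}{(n\ln n)^2}+\frac{\tau(\ln S)^2}{n}.$$

**Corollary 1.** Let $M\to\infty$ with $C_0D\le\tau\le M^{1/9}$. The minimax risk tends to zero if and only if $n\ln M/M\to\infty$.

For infinite memory, fix $0<a<1$, $a^{1/6}\le\bar a<1$ and $\Gamma\ge2$. Let $\mathcal P(a,\bar a,\Gamma)$ be the class of stationary processes on $\mathcal A$ with
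$$h_k-h\le\Gamma a^k\quad(k\ge0),\qquad \beta(t)\le\Gamma\bar a^{\,t}\quad(t\ge1).$$
Every hidden Markov process with a strictly positive transition matrix belongs to such a class [8].

**Theorem 2.** With $\gamma=\ln(1/a)/\ln(S/a)$,
$$R(\mathcal P(a,\bar a,\Gamma),n)\asymp(n\ln n)^{-2\gamma}+n^{-1}.$$

Both upper bounds follow from Theorem 3 in Section III, which holds for each mixing process individually.

| Source | Minimax mean squared error | Reference |
|---|---|---|
| i.i.d. | $S^2/(n\ln n)^2+(\ln S)^2/n$ | [1], [2] |
| Markov of order $D$ | $S^{2(D+1)}/(n\ln n)^2+\tau(\ln S)^2/n$ | Theorem 1 |
| Infinite memory | $(n\ln n)^{-2\gamma}+1/n$ | Theorem 2 |

### C. Discussion of main results

The question of [1] has a negative answer: dependence between words does not lower the sample complexity. It does not raise it either. Slow mixing inflates the second term of Theorem 1, but it leaves the first unchanged.

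Theorem 2 says that the root mean squared error is of order
$$\min_D\Big\{a^D+\frac{S^D}{n\ln n}\Big\}+\frac1{\sqrt n}.$$
The error of Markov approximation is thus balanced against the number of parameters, at the enlarged sample size $n\ln n$. The rate $n^{-1/2}$ is attainable exactly when $a\le1/S$.

## II. Motivation, methodology, and related work

### A. Motivation

The estimators of [1], [2] use the fact that symbol counts are essentially independent Poisson variables. In a source with memory, words recur in clusters of unknown size. Estimating $H(X_1^{D+1})$ and $H(X_1^D)$ separately incurs errors that grow with the cluster size. We work with their difference instead. Its bias turns out to be a *positive* mixture of decaying exponentials in the sample size, and such a function can be extrapolated.

The lower bound meets a different obstacle. A hard i.i.d. instance can be embedded in a source of order $D$ by spelling each of its symbols as a word of length $D$. This hides $O(1)$ nats per $D$ steps, so the resulting bound is too small by a factor $D$. To do better, a constant fraction of the $D$ overlapping contexts must hide entropy at once.

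We therefore attach hidden weights to contexts and multiply them along the path. Moment matching needs occasional very large weights, and a large weight exposes its neighbours by sending many samples through them. Section IV removes this effect one scale at a time.

### B. Related work

The closest result is due to Han, Jiao, Lee, Weissman, Wu and Yu [4]. They showed that the sample complexity for reversible first-order chains is of order $S^2/\ln S$, when the relaxation time lies between $1+\Omega(\ln^2S/\sqrt S)$ and $O(S/\ln^3S)$. For $D=1$ their range of mixing times is wider than ours. Their method treats each row of the transition matrix as a large-alphabet problem, which is not possible when $S$ is small and $D$ is large. Finite-sample bounds for the plug-in estimator appear in [5], and consistency for general ergodic sources is studied in [6], [7].

Extrapolation in the sample size is a familiar device for entropy [9], and the ordinary jackknife is known to be suboptimal [10]. For independent data, extrapolation to $n\ln n$ samples appears in [11], [12]. Moment matching comes from [13], [14], [2]. Its duality theory for separable functionals is developed in [15], but the entropy rate is not separable over independent observations. The mixture martingale in Lemma 4 follows Robbins [16]. The new ingredients here are Lemmas 1 and 7.

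### C. Remaining content

Section III proves the upper bounds and Section IV the lower bounds. Appendix A lists the standard facts we use. Appendix B proves the lemmas.

## III. Estimator construction and analysis

We may assume that $n$ exceeds a large constant and that $M\le n^2$, since otherwise the upper bounds are trivial.

### A. Estimator construction

Put $b=\lfloor n^{1/7}\rfloor$ and $m=\lfloor n/(2b)\rfloor$. For $1\le i\le m$, block $i$ consists of the $D+b$ symbols starting at time $2b(i-1)+1$. It contains $b$ transitions from a context $x$ to a symbol $y$.

Given $k$ blocks, let $N_{xy}$ count these transitions and let $N_x=\sum_yN_{xy}$. The plug-in estimate is
$$-\frac1{kb}\sum_{x,y}N_{xy}\ln\frac{N_{xy}}{N_x}.$$
Let $\hat h^{(k)}$ be its average over the $m$ cyclic intervals of $k$ consecutive blocks.

Let $r$ be the power of two in $(\frac{\ln n}{300},\frac{\ln n}{150}]$. Write $r^2=2^I$ and $\Delta=\lfloor m/(2r)\rfloor$. With $T_r$ the Chebyshev polynomial, define the weights $\alpha_j$ by
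$$Q(\xi)=\xi\left(\frac{1-T_r(2\xi-1)}{2r^2(1-\xi)}\right)^2=\sum_{j=1}^{2r-1}\alpha_j\xi^j .$$
Our estimator is
$$\hat h=\sum_{j=1}^{2r-1}\alpha_j\,\hat h^{(j\Delta)},\qquad\text{clipped to }[0,\ln S].$$

### B. Estimator analysis

In the lemmas below, the blocks are *independent* copies of $X_1^{D+b}$, and $k$ may exceed $m$. Let $Y$ be the sum of $-\ln p(y|x)$ over the transitions of one block, so that $\mathbb EY=bh_D$. Define
$$G_k=\sum_{x,y}N_{xy}\ln\frac{N_{xy}}{N_x\,p(y|x)},\qquad B(k)=\frac{\mathbb EG_k}{kb}.$$
The plug-in estimate equals $(Y_1+\dots+Y_k-G_k)/(kb)$. Its expectation is therefore $h_D-B(k)$.

**Lemma 1.** For every stationary process there is a function $\kappa\ge0$ such that
$$B(k)=\int_0^\infty e^{-k\lambda}\kappa(\lambda)\,d\lambda\qquad\text{for all }k\ge1 .$$

**Lemma 2.** We have $\sum_j\alpha_j=1$ and $|\alpha_j|\le36^r$. For all $\lambda\ge0$,
$$0\le Q(e^{-\Delta\lambda})\lesssim\sum_{i=0}^I4^{-i}\exp(-2^{I-i}\Delta\lambda).$$

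**Lemma 3.** For $k\le m$, $\mathsf{Var}(G_k)\lesssim Mb^3\ln^2n$.

**Theorem 3.** For every stationary process with $\beta(\lfloor b/2\rfloor)\le n^{-3}$,
$$\big(\mathbb E(\hat h-h_D)^2\big)^{1/2}\lesssim\sum_{i=0}^I4^{-i}B(2^{I-i}\Delta)+\sqrt{\frac{\mathsf{Var}(Y)}{nb}}+\frac M{n\ln n}+\frac1{\sqrt n}.$$

The leading term $B(2^I\Delta)$ is the bias of the plug-in estimate computed from $2^I\Delta b\asymp n\ln n$ transitions.

*Proof.* By fact (A1), making the blocks independent changes the risk by at most $n^{-2}\ln^2S$. Each block lies in exactly $k$ cyclic intervals of length $k$, and $\sum_j\alpha_j=1$. Before clipping, we therefore have
$$\hat h=\frac1{mb}\sum_{i=1}^mY_i-\sum_j\alpha_j\frac{\bar G_{j\Delta}}{j\Delta b},$$
where $\bar G_k$ is an average of variables distributed as $G_k$.

The first term has mean $h_D$ and variance $\mathsf{Var}(Y)/(mb^2)$. By Lemma 1, the second has mean $\int Q(e^{-\Delta\lambda})\kappa(\lambda)\,d\lambda$. Since $\kappa\ge0$, Lemma 2 bounds this by a constant times the sum in the theorem.

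By Lemmas 2 and 3, the standard deviation of the second term is at most a constant times
$$\frac{r^2\,36^r\sqrt M\,b^{3/2}\ln n}{n}\lesssim\frac{\sqrt M\,n^{0.24}}{n}\lesssim\frac M{n\ln n}+\frac1{\sqrt n}.$$
Clipping does not increase the error. ∎

It remains to bound $B(k)$. Put $\bar N_w=\mathbb EN_w=kb\,\pi(w)$ and
$$\Pi_x=\sum_{j\ge1}\frac1j\,\mathbb P\big(1\le N_x\le2^{-j}\bar N_x\big).$$

**Lemma 4.** For every stationary process and every $k\ge1$,
$$B(k)\lesssim h_D-h+\frac S{kb}\sum_{x\in\mathcal A^D}(1+\Pi_x).$$

**Lemma 5.**

1. In $\mathcal M(S,D,\tau)$, $\Pi_x\lesssim1$ and $\mathsf{Var}(Y)\lesssim b\tau\ln^2S$.
2. In $\mathcal P(a,\bar a,\Gamma)$, if $D\asymp\ln n$ and $k\le n\ln n$, then $\sum_x\Pi_x\lesssim S^D$ and $\mathsf{Var}(Y)\lesssim b$.

*Upper bounds in Theorems 1 and 2.* In $\mathcal M(S,D,\tau)$ we have $\beta(t)\le4^{-\lfloor t/\tau\rfloor}$ and $\tau\le n^{1/8}$. So the mixing hypothesis of Theorem 3 holds for large $n$, as it does in $\mathcal P(a,\bar a,\Gamma)$. In both classes, Lemmas 4 and 5 give
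$$\sum_{i=0}^I4^{-i}B(2^{I-i}\Delta)\lesssim h_D-h+\frac M{n\ln n}.$$
For Theorem 1, $h_D=h$. For Theorem 2, take $D=\lfloor\ln(n\ln n)/\ln(S/a)\rfloor$, so that $a^D\asymp S^D/(n\ln n)\asymp(n\ln n)^{-\gamma}$. ∎

## IV. Minimax lower bounds

Call a source of order $D$ *$\varepsilon$-intermittent* if it behaves as follows. In the idle context $0^D$ it emits $0$ with probability $1-q$. Otherwise it starts an excursion, which returns to $0^D$ after exactly $\Lambda$ steps. Here $\Lambda\le3D$ and $q\Lambda\le\varepsilon$.

Such a source is idle with probability at least $1-\varepsilon$ at any time $t\ge\Lambda$, whatever its starting context. If it starts idle or in stationarity, the same holds at all times. Consequently, for $\varepsilon\le1/4$, its mixing time is at most $3D$, and
$$\beta(t)\le2\varepsilon^{\max(1,\lfloor t/\Lambda\rfloor)}\le2\varepsilon^{t/(6D)}.\tag{1}$$

**Proposition 1.** There are universal constants $c_0,M_0>0$ such that the following holds. If $D\ge1$, $M\ge M_0$ and
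$$M^{-3}\le\varepsilon\le c_0\min\Big\{1,\frac M{n\ln M}\Big\},$$
then the minimax risk over $\varepsilon$-intermittent sources of order $D$ is $\gtrsim\varepsilon^2$.

### A. Hierarchical moment matching

We begin with one hidden weight. For a signed measure, $\|\cdot\|_1$ denotes total variation mass.

**Lemma 6.** For all sufficiently large $K$ there is a signed measure $\mu$ on $[0,4K^2]$ that annihilates all polynomials of degree at most $K$ and satisfies
$$\int(1+\theta)\,d|\mu|\le\frac14,\qquad\int\theta\ln\theta\,d\mu\ge c,\qquad\int_{\theta>y}(1+\theta)\,d|\mu|\le Ce^{-cy^{1/4}}\quad(y>0),$$
with universal constants $c,C>0$.

A *kernel of depth $L$* is a function of a path $\omega=(u,v)\in\mathcal A^L\times\mathcal A^L$ of the form
$$W(\omega)=\prod_{t=0}^Lw_t(\omega_{t+1},\dots,\omega_{t+L}),\qquad w_t\ge0 .$$
A kernel of depth $0$ is a nonnegative number. For a nonnegative function $W$ of $(u,v)$, let $\|W\|$ be the largest of its row averages and column averages.

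A *move* is a pair $(W^0,W^1)$ of nonnegative functions with disjoint supports, such that $W^0+\theta W^1$ is a kernel for every $\theta\ge0$. Its *strength* is
$$s(W^1)=S^{-L}\sum_\omega W^1(\omega)\ge\|W^1\|.$$
A measure on kernels or on moves is *invariant* if it is preserved by all translations of $\omega$ in $\mathbb Z_S^{2L}$.

For an integer $\ell$, define
$$\ell_j=\ell(j+1),\quad L_0=0,\quad L_{j+1}=2L_j+\ell_j,\quad y_j=S^{\ell_j/4},\quad\eta_j=2^{-j-3}.$$
Then $L_j\le2\ell\,2^j$.

**Lemma 7.** Let $\ell\ge16$ be a sufficiently large universal constant. For every $j\ge0$ there are an invariant measure $\rho_j$ on moves of depth $L_j$, and invariant probability measures $P_j^\pm$ on kernels of depth $L_j$, with the following properties.

**(a)** The mass of $\rho_j$ is at most $2^jS^{L_j}$. Its moves satisfy $\|W^0\|\le y_j/2$ and $s(W^1)\le\prod_{i<j}(1+\eta_i)\le2$.

**(b)** For every $\omega$, $\int W^1(\omega)\,d\rho_j\ge2^j\prod_{i<j}(1-\eta_i)^2\ge2^{j-1}$.

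**(c)** Under $P_j^\pm$, $\|W\|\le y_j$ almost surely, and $\mathbb EW(\omega)=1$ for every $\omega$.

**(d)** Let $\nu_j$ be the image of $\rho_j\otimes\mu$ under $(W^0,W^1,\theta)\mapsto W^0+\theta W^1$. Then
$$\|P_j^+-P_j^--\nu_j\|_1\le e_j:=2^{j+2}S^{L_j}\int_{\theta>y_j/4}(1+\theta)\,d|\mu| .$$

In words, the two priors differ by a superposition of moves of bounded strength. Each path meets about $2^j$ moves, a number proportional to its length.

### B. Proof of Proposition 1

Take $K=\lceil2\ln M\rceil$. Let $D_0$ be a large universal constant.

*Step 1: excursions that keep their own time.* Suppose first that $D\ge D_0$. Let $J$ be the largest integer with $L:=L_J\le D/8$. Then $2^J\asymp D$.

Call the top $\lceil S/2\rceil$ symbols *high* and the others *low*, and put $f=\lceil S/2\rceil/S\in[\frac12,\frac23]$. Let $g=O(\ln D)$ be the least integer with $f^{g-2}\le1/(8D)$. A *marker* consists of $g-1$ high symbols followed by a low one. Two markers cannot overlap, and markers make up a fraction $\asymp1/D$ of the words of length $g$.

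Let $\mathcal C$ be the set of words of length $D+1-L$ with a marker at a fixed central position. For $z\in\mathcal C$ and $\omega=(u,v)$, the excursion consists of the *body* $1\,u\,z\,v\,1$ followed by $D$ zeros. Set $\chi(z,\omega)=1$ if

- the body, padded with zeros, contains only one marker, and
- the body contains no run of $\lfloor D/8\rfloor$ zeros.

Otherwise set $\chi=0$. A union bound shows that the average of $\chi$ is at least $1/2$.

When $\chi=1$, the context determines the time within the excursion. If the context contains the marker, the marker's position gives the time. Otherwise the context has at least $3D/8$ zeros at one end and fewer than $D/8$ at the other. It then shows the beginning or the end of the body, which again gives the time.

Suppose next that $D<D_0$, so that $S$ is large. Take $J=L=0$ and $\chi=1$. Choose $D+1$ disjoint sets of $\lfloor(S-1)/(D+1)\rfloor$ nonzero symbols, and let $\mathcal C$ be their product. The body is $z\in\mathcal C$, and the context again determines the time.

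In both cases,
$$\Lambda\asymp2^J\asymp D,\qquad\Lambda\le3D,\qquad|\mathcal C|S^L\asymp M/D .$$
Moreover $y_J\ge(S2^J)^{\ell/4}\ge16K^2$. Hence $e_J=0$, and $P_J^+-P_J^-=\nu_J$ exactly.

*Step 2: the sources.* Given kernels $(W_z)_{z\in\mathcal C}$ of depth $L$, put $\Omega=|\mathcal C|S^{2L}$ and
$$Z=\frac1\Omega\sum_{z,\omega}\chi W_z(\omega),\qquad\Psi=\frac1\Omega\sum_{z,\omega}\chi W_z(\omega)\ln W_z(\omega).$$
Let the excursion have law $\chi W_z(\omega)/(\Omega Z)$. Let it start with probability $q=1-e^{-q_0Z}$, where $q_0=\varepsilon/(2\Lambda)$.

This law is a product of factors, each depending on $D+1$ consecutive symbols. Since the context determines the time, the source is a time-homogeneous Markov source of order $D$. It is $\varepsilon$-intermittent when $Z\le2$. Dividing the entropy of one renewal cycle by its mean length gives
$$h=\frac{H_2(q)+q\big(\ln(\Omega Z)-\Psi/Z\big)}{1-q+q\Lambda}=:\phi_0(Z)-\phi_1(Z)\Psi .$$
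For $Z\in[\frac14,2]$ we have $\phi_1\asymp q_0$ and $|\phi_0'|+|\phi_1'|\lesssim q_0\ln M$.

*Step 3: the entropy rates are separated.* Under prior $\pm$, draw the kernels $W_z$ independently from $P_J^\pm$. By (c), $Z$ has the same mean $\bar Z\in[\frac12,1]$ under both priors.

Along a move, $W\ln W$ equals $W^1\theta\ln\theta$ plus an affine function of $\theta$, because the supports are disjoint. So (b), (d) and Lemma 6 give
$$\mathbb E^+\Psi-\mathbb E^-\Psi=\Big(\int\theta\ln\theta\,d\mu\Big)\frac1\Omega\sum_{z,\omega}\chi\int W^1(\omega)\,d\rho_J\gtrsim D .$$

The variables $Z$ and $\Psi$ are averages of $|\mathcal C|$ independent terms of size $O(y_*\ln M)$, where $y_*$ bounds $\|W_z\|$. If $D\ge D_0$, we can take $y_*=y_J=S^{O(\ln D)}$. If $D<D_0$, we can take $y_*=4K^2$, by the construction of $P_0^\pm$. In both cases $y_*/\sqrt{|\mathcal C|}\le M^{-1/4}$. Also $|\Psi|\lesssim\ln M$ when $Z\le2$.

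Chebyshev's inequality now gives numbers $h^\pm$ with $|h^+-h^-|\gtrsim q_0D\asymp\varepsilon$ and the following property. Under prior $\pm$, with probability at least $0.99$,
$$Z\in[\tfrac14,2]\qquad\text{and}\qquad|h-h^\pm|\le\tfrac14|h^+-h^-| .\tag{2}$$

*Step 4: the priors are indistinguishable.* Consider independent Poisson counts indexed by $(z,\omega)$, with means $nq_0\chi W_z(\omega)/\Omega$. They suffice to simulate $n$ symbols of the source started idle. Indeed, give each point an independent uniform label in $\{1,\dots,n\}$. At the $i$th idle step, emit $0$ if no point has label $i$. Otherwise emit the excursion of a random point with that label. When $Z\le2$, the result is within $\varepsilon$ in total variation of the stationary sample.

Fix $z$ and a move. The law of the counts depends on $\theta$ only through the number of points in the support of $W^1$. This number is Poisson with mean $\lambda\theta$, where, by (a),
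$$\lambda\theta\le\lambda_*:=\frac{8K^2nq_0}{|\mathcal C|S^L}\lesssim\frac{K^2n\varepsilon}M\lesssim c_0K .$$
Expand $e^{-\lambda\theta}$ in powers of $\theta$ and use the vanishing moments of $\mu$. For small $c_0$,
$$\sum_{i\ge0}\Big|\int e^{-\lambda\theta}\frac{(\lambda\theta)^i}{i!}\,d\mu\Big|\le\|\mu\|_1\sum_{k>K}\frac{(2\lambda_*)^k}{k!}\le e^{-K}.$$
Integrate against $\rho_J$ and sum over $z$. The laws of the counts under the two priors then differ in total variation by at most $|\mathcal C|2^JS^Le^{-K}\lesssim1/M$.

Suppose an estimator had risk at most $|h^+-h^-|^2/1600$ on all $\varepsilon$-intermittent sources. By (2), it would give a test between the priors, based on the counts, with each error probability at most $0.02+\varepsilon$. This contradicts the total variation bound. ∎

### C. Minimax lower bound for Theorem 1

If $M<M_0$ or $n>M^3$, the first term of the rate is at most a constant times the second. Otherwise, apply Proposition 1 with $\varepsilon=c_0M/(n\ln M)$ to obtain the first term.

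For the second term, let $\theta\in[1,2]$ and let $\tau'$ be a small constant multiple of $\tau$.

- If $S\ge3$, let the source leave the symbol $0$ with probability $\theta/\tau'$, and return to it with probability $1/\tau'$. Nonzero symbols are uniform and independent.
- If $S=2$, let it emit a fair bit after $1$, emit $0$ with probability $1/\tau'$ after $10$, and emit $1$ with probability $\theta/\tau'$ after $00$.

The mixing time is $O(\tau')+D\le\tau$. The entropy rates are, respectively,
$$\frac\theta{1+\theta}\ln(S-1)\qquad\text{and}\qquad\frac{2\theta}{3\theta+1}\ln2,$$
up to terms which, with their $\theta$-derivatives, are $O(\ln\tau'/\tau')$. Hence $dh/d\theta\gtrsim\ln S$ when $C_0$ is large.

The Kullback–Leibler divergence between samples from $\theta$ and $\theta'$ is $O(n(\theta-\theta')^2/\tau')$. Le Cam's two-point bound with $|\theta-\theta'|\asymp\sqrt{\tau'/n}$ gives the second term. ∎

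Corollary 1 follows from the upper bound and from Proposition 1 with $\varepsilon$ constant.

### D. Minimax lower bound for Theorem 2

The term $1/n$ follows from a two-point bound for i.i.d. sources. It dominates when $a\le1/S$, so assume $a>1/S$ and that $n$ is large.

Let $D$ be the least integer with $(S/a)^D\ge n\ln n$. Let $\varepsilon=ca^D$ with $c$ small. Then $\varepsilon\asymp(n\ln n)^{-\gamma}$, and Proposition 1 applies. It remains to check that the sources used in its proof lie in $\mathcal P(a,\bar a,\Gamma)$.

By (1), $\beta(t)\le2a^{t/6}\le\Gamma\bar a^{\,t}$. For the conditional entropies there are three cases.

- If $k\ge D$, then $h_k=h$.
- If $D/2\le k<D$, the last $k$ symbols are all zero with probability at least $1-\varepsilon$. In that event the source is idle or has finished the body of an excursion. So $h_k\le\varepsilon\ln S+H_2(\varepsilon/\Lambda)\le a^D$.
- If $k<D/2$, then $h_k\le\varepsilon\ln S+H_2(\varepsilon)\lesssim Da^D$, which is below $a^{D/2}$ for large $n$. ∎

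## V. Conclusions and future work

The gain from $n$ to $n\ln n$ samples persists for sources with memory, and no larger gain is possible in the classes studied here. Lemma 1 shows that the gain comes from a convexity property of conditional entropy that does not require independent symbols.

We have not treated mixing times above $n^{1/8}$, adaptation to unknown $D$ or $a$, or the range $\bar a<a^{1/6}$ in Theorem 2. The block length and the other constants were chosen for the proofs and would need tuning in practice.

## Appendix A: Auxiliary facts

**(A1)** [17] The joint law of $m$ blocks separated by gaps of at least $t$ is within $m\beta(t)$, in total variation, of the product of their laws.

**(A2)** [17] Let $U,V$ be measurable with respect to $\sigma$-fields with mixing coefficients $\varphi$ and $\beta$. Then
$$|\mathsf{Cov}(U,V)|\le2\sqrt\varphi\,\|U\|_2\|V\|_2,\qquad|\mathsf{Cov}(U,V)|\lesssim\sqrt\beta\,\|U\|_4\|V\|_4 .$$

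**(A3)** (Efron–Stein [18]) Let $G$ be a function of independent variables, and let $G^{(i)}$ not depend on the $i$th of them. Then $\mathsf{Var}(G)\le\sum_i\mathbb E(G-G^{(i)})^2$.

**(A4)** (Donsker–Varadhan [18]) If $U\ge0$ and $\mathbb E_{P'}U\le1$, then $\mathbb E_P\ln U\le\mathsf{KL}(P\|P')$.

**(A5)** [19] $\mathbb E_P|\ln(dP/dP')|\le\mathsf{KL}(P\|P')+\sqrt{2\,\mathsf{KL}(P\|P')}$.

**(A6)** (Bernstein's ellipse inequality [20]) A polynomial of degree $d$ bounded by $1$ on $[0,1]$ is bounded by $(3+\sqrt8)^d$ on the unit circle.

## Appendix B: Proofs of main lemmas

Below, $c_w$ is the count of $w$ in one block, so that $c_x=\sum_yc_{xy}\le b$. Words of probability zero are omitted. Since $p(y|x)=\bar N_{xy}/\bar N_x$,
$$G_k=\sum_{x,y}N_{xy}\ln\frac{N_{xy}}{\bar N_{xy}}-\sum_xN_x\ln\frac{N_x}{\bar N_x}.\tag{3}$$

### A. Proof of Lemma 1

Fix a word $w$. Put $\bar c=\mathbb Ec_w$ and $\psi(s)=-\ln\mathbb Ee^{-sc_w}$. Define
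$$\sigma_w(\lambda)=\sup\{\sigma>0:\ \mathbb Ee^{-c_w/\sigma}\le e^{-\lambda}\},\qquad\sup\emptyset=0 .$$
Thus $\sigma_w=1/\psi^{-1}$ on $(0,\psi(\infty))$, and $\sigma_w=0$ beyond. Jensen's inequality gives $\sigma_w(\lambda)\le\bar c/\lambda$.

We use the identities
$$\ln\frac uv=\int_0^\infty\frac{e^{-vs}-e^{-us}}s\,ds,\qquad\mathbb E\big[N_we^{-sN_w}\big]=k\psi'(s)e^{-k\psi(s)} .$$
They give
$$\frac1k\mathbb E\Big[N_w\ln\frac{N_w}{\bar N_w}\Big]=\int_0^\infty\frac{\bar ce^{-k\bar cs}-\psi'(s)e^{-k\psi(s)}}s\,ds=\int_0^\infty e^{-k\lambda}\Big(\frac{\bar c}\lambda-\sigma_w(\lambda)\Big)d\lambda .$$
For the last step, restrict to $s>\delta$ and substitute $\lambda=\bar cs$ and $\lambda=\psi(s)$ in the two terms. The mismatch between the lower limits vanishes as $\delta\to0$, because $\psi(\delta)/(\bar c\delta)\to1$.

Insert this in (3). The terms $\bar c/\lambda$ cancel, and the lemma holds with
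$$\kappa=\frac1b\sum_x\Big(\sigma_x-\sum_y\sigma_{xy}\Big).$$

To see that $\kappa\ge0$, fix $x$ and $\lambda$, and suppose $\sigma:=\sum_y\sigma_{xy}>0$. Summing over the $y$ with $\sigma_{xy}>0$,
$$\frac{c_x}\sigma\ge\sum_y\frac{\sigma_{xy}}\sigma\cdot\frac{c_{xy}}{\sigma_{xy}} .$$
The function $e^{-t}$ is convex and decreasing, so $\mathbb Ee^{-c_x/\sigma}\le e^{-\lambda}$. Hence $\sigma_x\ge\sigma$. ∎

### B. Proof of Lemma 2

Write $Q=\xi F^2$, where $F$ is the Fejér kernel in the variable $\xi$. It has degree $r-1$, satisfies $F(1)=1$, and on $[0,1]$
$$0\le F\le\min\Big\{1,\frac1{r^2(1-\xi)}\Big\}.$$
Thus $\sum_j\alpha_j=1$. Fact (A6) and Cauchy's estimate give $|\alpha_j|\le36^r$.

Put $t=\Delta\lambda$. If $2^It\le1$, the term $i=0$ suffices. If $t>1$, then $Q(e^{-t})\le4\cdot4^{-I}e^{-t}$, so the term $i=I$ suffices. Otherwise choose $i$ with $2^{i-1}<2^It\le2^i$. The $i$th term is at least $4^{-i}/e$, while $Q(e^{-t})\le4(2^It)^{-2}\le16\cdot4^{-i}$. ∎

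### C. Proof of Lemma 3

By (3), $G_k$ is a signed sum, over at most $2M$ words, of the terms $N_w\ln(N_w/\bar N_w)-N_w+\bar N_w$. The same formula, with the same $\bar N_w$, gives $G_{k-1}$ in terms of the counts $N_w'$ of the first $k-1$ blocks.

At most $2b$ words occur in the last block. Two applications of the Cauchy–Schwarz inequality give
$$(G_k-G_{k-1})^2\le2b^2\sum_wc_wV_w,\qquad V_w=\max_{1\le i\le b}\frac1i\int_{N_w'}^{N_w'+i}\ln^2\frac t{\bar N_w}\,dt .$$
By (A3) and the independence of $c_w$ and $V_w$,
$$\mathsf{Var}(G_k)\le2b^2\sum_w\bar N_w\,\mathbb EV_w .$$
It suffices to show that $\bar N_w\mathbb EV_w\lesssim b\ln^2n$.

We always have $V_w\lesssim\ln^2n+\ln^2\bar N_w$, which settles the case $\bar N_w\le8b$. Otherwise, $\mathbb E(N_w'-\bar N_w)^2\le2b\bar N_w$. So $N_w'<\bar N_w/2$ has probability at most $8b/\bar N_w$. Off that event, $V_w\le4(|N_w'-\bar N_w|+b)^2/\bar N_w^2$. Both contributions are of the required size. ∎

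### D. Proof of Lemma 4

Let $P$ be the law of the $k$ blocks. Let $P'$ be the law under which each block has the same initial context distribution and then evolves by $p(y|x)$. Then
$$\mathsf{KL}(P\|P')=k\sum_{i=1}^b(h_D-h_{D+i-1})\le kb(h_D-h).$$

For a pair $e=(x,y)$, put $A_e=N_{xy}$ and $v_e=p(y|x)N_x$. Let $\phi(t)=t\ln t-t+1$, so that $(\sqrt t-1)^2\le\phi(t)\le(t-1)^2$. Then $G_k=\sum_ev_e\phi(A_e/v_e)$.

For any numbers $u_e\ge0$,
$$\mathbb E_{P'}\prod_eu_e^{A_e}\exp\big(-(u_e-1)v_e\big)\le1 .$$
Indeed, each transition multiplies the product by a factor whose conditional mean has the form $(1+t)e^{-t}\le1$.

Now choose the $u_e$ independently at random. Pick $(i,j)\in\mathbb Z^2$ with probability proportional to $(1+i^2)^{-1}(1+j^2)^{-1}$, and set
$$u_e=\Big(1+\frac i{\sqrt{2^j\bar N_{xy}}}\Big)^2 .$$
Let $U_e$ be the average of the $e$th factor over this choice. Then $\mathbb E_{P'}\prod_eU_e\le1$.

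If $N_x=0$, then $U_e=1$. Otherwise drop the index $e$, and take $j=\lfloor\log_2(N_x/\bar N_x)\rfloor$. The numbers $\sqrt v\,(1+i/\sqrt{2^j\bar N_{xy}})$ form an arithmetic progression through $\sqrt v$, with step in $[1,\sqrt2)$. Take the first term exceeding $\sqrt A$. For this $i$,
$$0<\sqrt{uv}-\sqrt A\le\sqrt2,\qquad|i|\le|\sqrt A-\sqrt v|+1\le\sqrt{v\phi(A/v)}+1 .$$
The logarithm of the corresponding factor is
$$v\phi(A/v)-uv\,\phi\big(A/(uv)\big)\ge v\phi(A/v)-8 .$$
Since $\ln(1+i^2)\le C+\frac12v\phi(A/v)$, we obtain
$$\ln U_e\ge\tfrac12v_e\phi(A_e/v_e)-C-\ln(1+j^2).$$

Finally, $\mathbb E[\ln(1+j^2);N_x\ge1]\lesssim1+\Pi_x$. For $j\ge0$ this follows from $\mathbb EN_x=\bar N_x$, and for $j<0$ from the definition of $\Pi_x$. Summing over $e$ and applying (A4) proves the lemma. ∎

### E. Proof of Lemma 5

*Part 1.* It suffices, for the bound on $\Pi_x$, to show that $\mathbb P(1\le N_x\le\delta\bar N_x)\lesssim\delta^{1/4}$ for $\delta\le1/2$.

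Let $\zeta$ be the return time to the context $x$, and put $u=b/\mathbb E\min(\zeta,b)$. By Wald's identity, the expected number of visits during $b$ steps from $x$ is at most $2u$. Hence $\mathbb Ec_x^2\le4u\,\mathbb Ec_x$ and $\mathsf{Var}(N_x)\le4u\bar N_x$. If $\bar N_x\ge u/\sqrt\delta$, Chebyshev's inequality gives the bound $16\sqrt\delta$.

Otherwise, the event requires the first block that visits $x$ to do so at most $u\sqrt\delta$ times. By stationarity, the first visit within a block occurs at position $i\ge0$ with probability $\pi(x)\mathbb P(\zeta>i)$, which is nonincreasing in $i$. Given a visit, the first one therefore falls in the last $\delta^{1/4}b$ positions with probability at most $\delta^{1/4}$.

If it falls earlier, the next $\lfloor u\sqrt\delta\rfloor$ return times must sum to more than $\delta^{1/4}b$. Truncate each at $b$ and apply Markov's inequality. The probability is at most
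$$\frac{u\sqrt\delta\;\mathbb E\min(\zeta,b)}{\delta^{1/4}b}=\delta^{1/4}.$$

For $\mathsf{Var}(Y)$, each summand of $Y$ has second moment $O(\ln^2S)$. Summands at distance $t\ge1$ have $\varphi$-mixing coefficient at most $4^{-\lfloor(t-1)/\tau\rfloor}$. Apply (A2).

*Part 2.* Choose $g\asymp\ln n$ with $\beta(g)\le n^{-3}$. Let $t_x\le D$ be the least period of the word $x$. Occurrences of $x$ are at least $t_x$ apart. Splitting the covariances at lag $D+g$ gives
$$\mathsf{Var}(N_x)\le d_x\bar N_x+1,\qquad d_x=1+\frac{2(D+g)}{t_x}.$$
The event $1\le N_x\le2^{-j}\bar N_x$ forces $\bar N_x\ge2^j$, so its probability is at most $8d_x2^{-j}$. Thus $\Pi_x\lesssim d_x$. At most $S^t$ words have period $t$, so $\sum_xd_x\lesssim S^D(1+g/D)\lesssim S^D$.

Next let $f_t^{(i)}=-\ln P(X_t\mid X_{t-i}^{t-1})$. Its fourth moment is bounded in terms of $S$. For $i\le D$, fact (A5) gives $\mathbb E|f_t^{(D)}-f_t^{(i)}|\lesssim a^{i/2}$. Hölder's inequality then gives $\|f_t^{(D)}-f_t^{(i)}\|_2\lesssim a^{i/8}$. Taking $i=\min(D,\lfloor t/2\rfloor)$ and using (A2),
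$$|\mathsf{Cov}(f_0^{(D)},f_t^{(D)})|\lesssim a^{t/16}+\bar a^{\,t/4}.$$
This is summable in $t$, so $\mathsf{Var}(Y)\lesssim b$. ∎

### F. Proof of Lemma 6

Let
$$g(t)=\int_2^3\exp\Big(-\frac1{(\xi-2)(3-\xi)}\Big)\cos(\xi t)\,d\xi .$$
The standard decay estimate for the Fourier transform of this bump function is $|g(t)|\le Ce^{-c\sqrt{|t|}}$. Let $\mu$ be a fixed nonzero multiple of the image of $g(t)\,dt$ under
$$\theta=4K^2\sin^2\frac t{2K}\le t^2 .$$

A polynomial of degree at most $K$ in $\theta$ has frequencies in $[-1,1]$ as a function of $t$. It is therefore annihilated. The tail bound follows from $\theta\le t^2$.

As $K\to\infty$, dominated convergence gives $\int\theta\ln\theta\,g\,dt\to\int t^2\ln(t^2)\,g(t)\,dt$. This limit is nonzero, because away from the origin the Fourier transform of $t^2\ln t^2$ is a nonzero multiple of $|\xi|^{-3}$. Choosing the sign and size of the multiple completes the proof. ∎

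### G. Proof of Lemma 7

*Step 1: completing the priors.* Call a kernel of depth $L_j$ *light* if $\|W\|\le y_j$. Suppose that $\rho_j$ is invariant and satisfies (a). Suppose also that the restriction of $\nu_j$ to light kernels equals $\tilde P^+-\tilde P^-$, where $\tilde P^\pm$ are invariant positive measures on light kernels.

Let $m_0^\pm$ be their masses, and let $m_1^\pm=\int W(\omega)\,d\tilde P^\pm$. By invariance, $m_1^\pm$ does not depend on $\omega$. Assume that
$$0\le\frac{1-m_1^\pm}2\le1-m_0^\pm .\tag{4}$$
Define $P_j^\pm$ by adding to $\tilde P^\pm$ an atom of mass $(1-m_1^\pm)/2$ at the constant kernel $2$, and then an atom at the zero kernel to bring the total mass to one. Property (c) holds.

Since $\mu$ annihilates affine functions, $\nu_j$ has mass zero and mean zero. So the differences $m_0^+-m_0^-$ and $m_1^+-m_1^-$ are accounted for by the kernels that are not light. By invariance, $W(\omega)$ may be replaced in these integrals by its average over $\omega$, which is at most $\|W\|$. Therefore
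$$\|P_j^+-P_j^--\nu_j\|_1\le\int_{\|W\|>y_j}(2+\|W\|)\,d|\nu_j| .$$
Along a move, $\|W\|\le y_j/2+2\theta$. Thus $\|W\|>y_j$ forces $\theta>y_j/4$ and $\|W\|\le4\theta$. This gives (d).

For $j=0$, let $\rho_0$ be the unit mass at the move $(0,1)$. Let $\tilde P^\pm$ be the positive and negative parts of $\mu$, restricted to $[0,y_0]$. Then $m_0^\pm,m_1^\pm\le1/4$, so (4) holds.

*Step 2: composing kernels.* Assume the lemma for $j$, and write $L=L_j$, $y=y_j$, $\eta=\eta_j$. Split a path of depth $L_{j+1}$ as $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2,v_3)$, with parts of lengths $L,\ell_j,L$. Given kernels $A_{u_2u_3}$ and $A'_{v_1v_2}$ of depth $L$, set
$$W(u,v)=A_{u_2u_3}(u_1,v_1)\,A'_{v_1v_2}(u_3,v_3).$$

This is a kernel of depth $L_{j+1}$. Its windows $0,\dots,L$ contain $(u_2,u_3)$ together with the windows of $A$. Its last $L+1$ windows contain $(v_1,v_2)$ together with the windows of $A'$.

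There are $T=2S^{L+\ell_j}$ *slots* for the smaller kernels, and each path passes through two of them. A translation of the path permutes the slots and translates their contents. Hence the constructions below preserve invariance.

Define the averages
$$\mathsf I(u_3,v_1)=\operatorname*{avg}_{u_1,u_2}A_{u_2u_3}(u_1,v_1),\qquad\mathsf O(u_3,v_1)=\operatorname*{avg}_{v_2,v_3}A'_{v_1v_2}(u_3,v_3).$$
Then
$$\|W\|\le\max\big\{\max\mathsf I\cdot\max\|A'\|,\ \max\mathsf O\cdot\max\|A\|\big\}.\tag{5}$$

Fill the slots independently from $P^t=(1-t)P_j^-+tP_j^+$, where $0\le t\le1$. Each value of $\mathsf I$ or $\mathsf O$ is then an average of $S^{\ell_j}=y^4$ independent variables in $[0,y]$ with mean one. Let $\mathcal G$ be the event that all these values are at most $1+\eta$. By Hoeffding's inequality,
$$\mathbb P(\mathcal G^c)\le p_*:=2S^{2L}e^{-2\eta^2y^2}.$$
For a slot $i$, let $\mathcal G_i\supset\mathcal G$ be the same event computed with slot $i$ set to zero. It does not depend on the content of slot $i$.

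For sufficiently large universal $\ell$, the following holds for all $S$ and $j$:
$$(S^Ly+y^2)\,p_*+y_{j+1}T(e_j+2p_*)\le\frac\eta{10}.\tag{6}$$
Indeed, $1/\eta$ and all the prefactors are at most $\exp(C\ell2^j\ln S)$. The exponential factor in $p_*$ and the integral in $e_j$ are at most $C\exp(-c\,2^jS^{\ell/16})$.

*Step 3: the new moves.* For $t\in[0,1]$ and a slot $i$, put a move from $\rho_j$ in slot $i$. Fill the other slots independently from $P^t$, and restrict to $\mathcal G_i$. The composite is a move of depth $L_{j+1}$. Sum the resulting measures over $i$ and integrate over $t$ to obtain $\tilde\rho$. Put $\rho_{j+1}=(1-\eta)\tilde\rho$.

The mass of $\rho_{j+1}$ is at most $T2^jS^L=2^{j+1}S^{L_{j+1}}$. At $\theta=0$, the content of slot $i$ adds at most $y^{-3}/2$ to any average. So (5) gives $\|W^0\|\le2y\le y_{j+1}/2$.

If slot $i$ is in the first layer and holds the move $(A^0,A^1)$, the new strength is
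$$S^{-L}\sum_{u_1,v_1}A^1(u_1,v_1)\,\mathsf O(u_3,v_1)\le(1+\eta)\,s(A^1).$$
The second layer is the same, with $\mathsf I$ in place of $\mathsf O$. This proves (a).

Fix a path, and let $i$ be one of its two slots. The factor contributed by the other slot has mean one and is at most $S^Ly$. By (6), its expectation on $\mathcal G_i$ is at least $1-S^Lyp_*\ge1-\eta$. Adding the contributions of the two slots proves (b).

*Step 4: the new priors.* Let $Q^\pm$ be the law of the composite when all slots are filled independently from $P_j^\pm$. Differentiating the product measure in $t$ gives
$$Q^+-Q^-=\int_0^1\sum_i\big(P_j^+-P_j^-\big)_{\text{slot }i}\otimes\big(P^t\big)^{\otimes(T-1)}\,dt .$$
The measure $\nu_{j+1}/(1-\eta)$ is given by the same expression, with $\nu_j$ in slot $i$ and a restriction to $\mathcal G_i$. Therefore
$$\frac{\nu_{j+1}}{1-\eta}=Q^+-Q^-+E,\qquad\|E\|_1\le T(e_j+2p_*).$$

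Let $E^\pm$ be the positive and negative parts of $E$. Let $\tilde P^\pm$ be the restriction of $(1-\eta)(Q^\pm+E^\pm)$ to light kernels. Their difference is the light part of $\nu_{j+1}$.

Under $Q^\pm$, the kernel has mean one on every path and norm at most $y^2$. By (5), it is light on $\mathcal G$. Invariance and (6) therefore give
$$m_0^\pm,\ m_1^\pm\in\Big[(1-\eta)\Big(1-\frac\eta{10}\Big),\ (1-\eta)\Big(1+\frac\eta{10}\Big)\Big].$$
This implies (4), and Step 1 yields (c) and (d) for $j+1$. ∎
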